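# Block sampling under strong dependence: a short proof by the ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Ho, Wendler and Wu (2013) proved that block sampling is valid for nonlinear functions of long-memory linear processes. Their proof estimates the dependence between distant blocks. We show that no such estimate is needed. Stationarity and the triangle inequality reduce the problem to a fixed number of adjacent blocks, and the ergodic theorem for the limit process finishes the proof. The same argument covers Gaussian and non-Gaussian limits, and it allows every block length $l\to\infty$ with $l=o(n)$.

## 1. The theorem

Write $\|\cdot\|$ for the $L^2$ norm. Let $(\varepsilon_i)_{i\in\mathbb Z}$ be iid with mean $0$ and variance $1$, and let

$$X_i=\sum_{j\ge0}a_j\varepsilon_{i-j},\qquad a_0\ne0,\qquad a_j=j^{-\beta}L(j)\quad(j\ge1),$$

where $1/2<\beta<1$ and $L$ is slowly varying. Unit variance is no restriction, since the $a_j$ can be rescaled.

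Let $Y_i=K(X_i)$, with $EY_i=0$ and $EY_i^2<\infty$. Put

$$S_n=\sum_{i=1}^nY_i,\qquad s_n=\|S_n\|,\qquad B_{i,l}=Y_{i-l+1}+\dots+Y_i .$$

The block sampling estimate of the distribution function of $S_n/s_n$ is

$$F_n(x)=\frac1n\sum_{i=1}^n\mathbf 1\{B_{i,l}\le xs_l\}.$$

The hypotheses on $K$ are those of [13]. Set

$$X_{n,i}=\sum_{j\ge n-i}a_j\varepsilon_{n-j},\qquad K_n(x)=EK(x+X_n-X_{n,0}),\qquad K_\infty(x)=EK(x+X_0),$$

and let $\kappa_r=K_\infty^{(r)}(0)$. The function $K$ has *power rank* $p\ge1$ if $\kappa_1=\dots=\kappa_{p-1}=0$ and $\kappa_p\neq0$.

**Condition C** (Condition 1 of [13] with $\nu=2$). We have $E\varepsilon_1^4<\infty$ and $K_n\in C^{p+1}(\mathbb R)$ for all large $n$. Moreover, for some $\lambda>0$,

$$\sum_{\alpha=0}^{p+1}\Big\|\sup_{|u|\le\lambda}|K_{n-1}^{(\alpha)}(X_{n,0}+u)|\Big\|+\sum_{\alpha=0}^{p-1}\|\varepsilon_1^2K_{n-1}^{(\alpha)}(X_{n,1})\|+\|\varepsilon_1K_{n-1}^{(p)}(X_{n,1})\|=O(1).$$

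Let $\mathcal F_j=\sigma(\varepsilon_i:i\le j)$ and $\mathcal P_j=E(\cdot\mid\mathcal F_j)-E(\cdot\mid\mathcal F_{j-1})$. Let $W$ be a two-sided standard Brownian motion. Put $g(u)=u^{-\beta}$ for $u>0$ and $g(u)=0$ otherwise. We define an index $H$, a scale $\sigma_n$ and a process $Z$ in each of two cases.

**Case (i): $p(2\beta-1)<1$.** The Hermite process is

$$Z_{p,\beta}(t)=\int_{u_1<\dots<u_p}\Big(\int_0^t\prod_{r=1}^p g(v-u_r)\,dv\Big)\,dW(u_1)\cdots dW(u_p).\tag{1}$$

Set

$$H=1-p(\beta-\tfrac12),\qquad \sigma_n=|\kappa_p|\,\|Z_{p,\beta}(1)\|\,n^HL(n)^p,\qquad Z=\frac{\operatorname{sgn}(\kappa_p)\,Z_{p,\beta}}{\|Z_{p,\beta}(1)\|}.$$

**Case (ii): $p(2\beta-1)>1$.** Let $D_0=\sum_{j\ge0}\mathcal P_0Y_j$. As in [13, Theorem 1(ii)], assume $\|D_0\|>0$. Set

$$H=\tfrac12,\qquad\sigma_n=\|D_0\|\sqrt n,\qquad Z=W.$$

In both cases $Z$ is self-similar with index $H$, by Brownian scaling. Let $G(x)=P(Z(1)\le x)$.

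**Theorem 1.** *Let $K$ have power rank $p\ge1$ and satisfy Condition C. Let $l=l_n\to\infty$ with $l/n\to0$. Then, in both cases,*

$$\sup_x|F_n(x)-G(x)|\to0\qquad\text{and}\qquad\sup_x|F_n(x)-P(S_n/s_n\le x)|\to0$$

*in probability.*

For $l\asymp n^{r_0}$ with $0<r_0<1$, this is the main theorem of [13], which is Theorem 2 in the arXiv numbering used here. We have made two conventions of that statement explicit.

- In case (i), [13] writes the limit simply as $Z_{p,\beta}(1)$. It has to be standardized and signed as above, because $S_l/s_l$ has variance one and changes sign with $K$.
- In case (ii), the assumption $\|D_0\|>0$ is stated in Theorem 1 of [13] and not repeated in Theorem 2. The proof there relies on it, both for the normal limit and to replace $s_l$ by $\sqrt l$.

## 2. Previous work and what is new

Politis and Romano [10] proved that subsampling is valid under strong mixing. Under long memory, Hall, Jing and Lahiri [5] treated functions of Gaussian processes, and Nordman and Lahiri [8] treated linear processes. The limit theory for $K(X_i)$ is due to Ho and Hsing [6] and Wu [12]. The validity of block sampling for this class remained open until [13].

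Later work of Bai, Taqqu and Zhang [2], Betken and Wendler [3], and Bai and Taqqu [1] covers more general statistics, and [1] reaches all $l=o(n)$ under conditions on the spectral density. Their long-memory results rest on the Gaussian maximal correlation identity and concern functions of Gaussian processes. The recent application in [14], to Gaussian linear processes, again uses a coupling of the innovations. For the theorem in its full generality, I know of no earlier proof simpler than that of [13].

That proof bounds $\operatorname{Var}F_n(x)$ by a sum of covariances of indicators. It couples each block with a copy whose remote innovations have been resampled, and compares the two indicators. It must then bound

$$\|B_{i,l}-E(B_{i,l}\mid\varepsilon_1,\varepsilon_2,\dots)\|$$

jointly in $i$ and $l$. In case (i) this takes three lemmas, involving weighted Volterra sums and martingale decompositions in both directions of time. Case (ii) takes a separate argument with physical dependence measures.

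**What is new.** All of those steps are replaced by Lemma 2 and Proposition 3 below, which use no structure of $(Y_i)$ beyond stationarity and its scaling limit. As a by-product, the restriction $l\asymp n^{r_0}$ disappears. Section 5 also obtains consistency with estimated mean and scale under fewer moments than [13] requires.

**What is quoted.** Apart from textbook facts, we use the three results listed in Section 4. All three predate [13], none concerns block sampling, and the proof in [13] uses all three too. The difference is that we use Wu's invariance principle at finitely many times, while [13] uses it at one time. No lemma of [13] is assumed. In particular, we prove the relation $s_n\sim\sigma_n$, which is stated there without proof.

## 3. The averaging argument

The first step splits a sum into arithmetic progressions. Hoeffding [7, Section 5] used this splitting to obtain independent summands from a finitely dependent sequence. Here we only need the progressions to have the same law.

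**Lemma 2.** *If $(V_i)_{i\in\mathbb Z}$ is strictly stationary and integrable, then for all positive integers $n,l,m$,*

$$E\Big|\frac1n\sum_{i=1}^nV_i\Big|\le E\Big|\frac1m\sum_{k=1}^mV_{kl}\Big|+\frac{ml}{n}\,E|V_0|.$$

*Proof.* Any $ml$ consecutive integers split into $l$ progressions, each with $m$ terms and step $l$. Hence $\{1,\dots,n\}$ splits into at most $n/m$ such progressions and fewer than $ml$ leftover points. The sum of the $V_i$ over each progression has the law of $\sum_{k=1}^mV_{kl}$. Apply the triangle inequality. ∎

**Proposition 3.** *Let $(Y_i)$ be any strictly stationary sequence, with block sums $B_{i,l}$, and let $c_l>0$. Suppose that for each fixed $m$,*

$$c_l^{-1}(B_{l,l},B_{2l,l},\dots,B_{ml,l})\Rightarrow(\xi_1,\dots,\xi_m)\qquad(l\to\infty),\tag{2}$$

*where $(\xi_k)$ is stationary and ergodic and $\xi_1$ has a continuous distribution function $G$. Let $F_n(x)=n^{-1}\sum_{i=1}^n\mathbf 1\{B_{i,l}\le xc_l\}$. If $l\to\infty$ and $l/n\to0$, then $\sup_x|F_n(x)-G(x)|\to0$ in probability.*

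*Proof.* Fix $x$ and $m$. Lemma 2, with $V_i=\mathbf 1\{B_{i,l}\le xc_l\}-G(x)$, gives

$$E|F_n(x)-G(x)|\le E\Big|\frac1m\sum_{k=1}^m\mathbf 1\{B_{kl,l}\le xc_l\}-G(x)\Big|+\frac{ml}n .$$

The expression inside the expectation on the right is a bounded function of the vector in (2). This function is continuous wherever no coordinate equals $x$, and $P(\xi_k=x)=0$. Therefore

$$\limsup_{n\to\infty}E|F_n(x)-G(x)|\le E\Big|\frac1m\sum_{k=1}^m\mathbf 1\{\xi_k\le x\}-G(x)\Big|.$$

The right side tends to $0$ as $m\to\infty$, by the ergodic theorem. So $F_n(x)\to G(x)$ in probability.

For uniformity, fix $r\ge2$ and choose $x_j$ with $G(x_j)=j/r$ for $0<j<r$. By monotonicity,

$$\sup_x|F_n(x)-G(x)|\le\max_{0<j<r}|F_n(x_j)-G(x_j)|+\frac1r .$$

Let $n\to\infty$ and then $r\to\infty$. ∎

An invariance principle alone would not suffice. Take $Y_i=A\eta_i$, where the $\eta_i$ are iid standard normal and $A$ is independent of them and uniform on $\{1,2\}$. Then (2) holds with $c_l=\sqrt l$ and the non-ergodic limit $\xi_k=A\eta_k$. Conditioning on $A$ shows that $F_n$ converges to the random distribution function of $N(0,A^2)$.

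## 4. Proof of Theorem 1

### 4.1. Quoted results

The following hold under the hypotheses of Theorem 1.

**(A) Invariance principle** (Wu [12], restated as Theorem 1 in [13]). In both cases, the finite-dimensional distributions of $(S_{\lfloor nt\rfloor}/\sigma_n)_{0\le t\le1}$ converge to those of $(Z(t))_{0\le t\le1}$.

**(B) Remainder bound** (Wu [12, Theorem 5 and its proof], quoted in this form in the appendix of [13]). Define

$$U_i=\sum_{0\le j_1<\dots<j_p}\ \prod_{r=1}^pa_{j_r}\varepsilon_{i-j_r},\qquad R_i=Y_i-\kappa_pU_i .$$

Then, as $j\to\infty$,

$$\|\mathcal P_0R_j\|^2=a_j^2\;O\Big(a_j^2+\sum_{i>j}a_i^4+\Big(\sum_{i>j}a_i^2\Big)^p\Big).$$

**(C) No atoms** (Shigekawa [11]). A nonzero multiple Wiener–Itô integral of order $p\ge1$ has a density. In particular, $G$ is continuous.

We use (B) only to check that Wu's scale is asymptotically the standard deviation:

$$s_n\sim\sigma_n.\tag{3}$$

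This second-moment computation is carried out in Section 4.3.

### 4.2. The proof

We apply Proposition 3 with $c_l=s_l$ and $\xi_k=Z(k)-Z(k-1)$.

*Convergence.* Fix $m$. By (3), $\sigma_{ml}/s_l\to m^H$. Apply (A) with sample size $ml$ at the times $k/m$, and use self-similarity:

$$\big(S_{kl}/s_l\big)_{k=1}^m\Rightarrow\big(m^HZ(k/m)\big)_{k=1}^m\overset{d}{=}\big(Z(k)\big)_{k=1}^m .$$

Since $B_{kl,l}=S_{kl}-S_{(k-1)l}$, taking differences gives (2).

*Ergodicity.* The Brownian pieces

$$\omega_j=\big(W(j-1+u)-W(j-1)\big)_{0\le u\le1},\qquad j\in\mathbb Z,$$

are iid. In both cases $\xi_k$ is a Wiener–Itô integral whose kernel is that of $\xi_1$, translated by $k-1$ in each variable. In case (i), this is seen by replacing $\int_0^t$ with $\int_{k-1}^k$ in (1). Hence $\xi_k=\Psi(\omega_k,\omega_{k-1},\dots)$ almost surely, for a single measurable function $\Psi$. A sequence of this form is stationary and ergodic.

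*Conclusion.* By (C), $G$ is continuous, so Proposition 3 gives the first assertion. By (A) and (3), $P(S_n/s_n\le x)\to G(x)$, and the convergence is uniform because $G$ is continuous. This gives the second assertion. ∎

### 4.3. Verification of (3)

Put $d=\beta-1/2>0$. We use the standard power bounds and Karamata's theorem for regularly varying sequences [4].

For $V=Y$ or $V=R$, the orthogonal expansion $V_i=\sum_{j\le i}\mathcal P_jV_i$ and stationarity give

$$EV_0V_k=\sum_{j\ge0}E\big[\mathcal P_0V_j\cdot\mathcal P_0V_{j+k}\big],\qquad k\ge0.\tag{4}$$

Substituting $a_j=j^{-\beta}L(j)$ in (B) gives

$$\|\mathcal P_0R_j\|=O(j^{-\theta})\quad\text{for every }\theta<\min\{1+2d,\ \tfrac12+(p+1)d\}.\tag{5}$$

*Case (ii), where $pd>1/2$.* The projection $\mathcal P_0U_j$ consists of the terms of $U_j$ with $j_1=j$. These are orthogonal, so

$$\|\mathcal P_0U_j\|\le|a_j|\Big(\sum_{i>j}a_i^2\Big)^{(p-1)/2}.$$

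The right side is regularly varying with index $-\frac12-pd<-1$. Together with (5), this gives $\sum_j\|\mathcal P_0Y_j\|<\infty$. By (4), the series $\sum_{k\in\mathbb Z}EY_0Y_k$ converges absolutely to $\|D_0\|^2$. Hence $s_n^2/n\to\|D_0\|^2$.

*Case (i), where $pd<1/2$.* We may take $\theta$ in (5) with $\frac12+pd<\theta<1$. Then (4) gives $ER_0R_k=O(k^{1-2\theta})$. Since $3-2\theta<2H$,

$$\|R_1+\dots+R_n\|^2=O(n^{3-2\theta})=o(\sigma_n^2).\tag{6}$$

For the main term, put $w_j=a_ja_{j+k}$, so that

$$EU_0U_k=\sum_{j_1<\dots<j_p}w_{j_1}\cdots w_{j_p}.$$

The usual covariance asymptotics for linear processes [9, Chapter 2], applied to $(a_j)$ and to $(|a_j|)$, state that as $k\to\infty$,

$$\sum_jw_j\sim\sum_j|w_j|\sim C_\beta k^{-2d}L(k)^2,\qquad C_\beta=\int_0^\infty u^{-\beta}(1+u)^{-\beta}\,du.$$

In the expansion of $(\sum_jw_j)^p$, the terms with a repeated index contribute at most $\binom p2\max_j|w_j|\,(\sum_j|w_j|)^{p-1}$ in absolute value. This is negligible, because $\max_j|w_j|=O(\sup_{i\ge k}|a_i|)$ and $\beta>2d$. Thus $EU_0U_k\sim C_\beta^p\,k^{-2pd}L(k)^{2p}/p!$. Karamata's theorem now gives

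$$\|U_1+\dots+U_n\|^2\sim n^{2H}L(n)^{2p}\,\frac{C_\beta^p}{p!}\int_0^1\!\!\int_0^1|v-v'|^{-2pd}\,dv\,dv'=n^{2H}L(n)^{2p}\,\|Z_{p,\beta}(1)\|^2 .$$

The last equality is the Itô isometry for (1), with $\int_{\mathbb R}g(v-u)g(v'-u)\,du=C_\beta|v-v'|^{-2d}$. Since $Y_i=\kappa_pU_i+R_i$, this and (6) prove (3). ∎

## 5. A by-product: estimated mean and scale

The proof of Theorem 1 is complete. Lemma 2 also handles the estimator used in practice. With $\bar Y_n=S_n/n$, define as in [13]

$$\tilde s_l^{\,2}=\frac1n\sum_{i=1}^n(B_{i,l}-l\bar Y_n)^2,\qquad\tilde F_n(x)=\frac1n\sum_{i=1}^n\mathbf 1\{B_{i,l}-l\bar Y_n\le x\tilde s_l\}.$$

Neither quantity changes when a constant is added to every $Y_i$, so the mean need not be known.

**Corollary 4.** *Under the hypotheses of Theorem 1, $\tilde s_l/s_l\to1$ and $\sup_x|\tilde F_n(x)-G(x)|\to0$ in probability.*

*Proof.* The nonnegative variables $S_l^2/s_l^2$ have mean $1$ and converge in law to $\xi_1^2$, which also has mean $1$. They are therefore uniformly integrable.

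Put $\hat s_l^{\,2}=n^{-1}\sum_{i=1}^nB_{i,l}^2$ and apply Lemma 2 to $V_i=B_{i,l}^2/s_l^2-1$. By (2) and uniform integrability, for every $m$,

$$\limsup_{n\to\infty}E\big|\hat s_l^{\,2}/s_l^2-1\big|\le E\Big|\frac1m\sum_{k=1}^m\xi_k^2-1\Big|.$$

The right side tends to $0$ as $m\to\infty$, by the $L^1$ ergodic theorem.

Next, $|\tilde s_l-\hat s_l|\le l|\bar Y_n|$ by the triangle inequality in $\mathbb R^n$. By (3), $s_n/n$ is regularly varying with index $H-1<0$. Potter's bound [4] therefore gives

$$\frac{\|l\bar Y_n\|}{s_l}=\frac{s_n/n}{s_l/l}\to0.$$

Hence $\tilde s_l/s_l\to1$ in probability.

Finally, $\tilde F_n(x)=F_n(x\tilde s_l/s_l+l\bar Y_n/s_l)$. Since $G$ is continuous, $\sup_x|G(ax+b)-G(x)|\to0$ as $(a,b)\to(1,0)$. The second claim now follows from Theorem 1. ∎

In [13, Theorem 3], the estimator $\tilde s_l$ is analysed under the $\nu=4$ version of Condition C, which requires $E\varepsilon_1^8<\infty$. That separate theorem also gives rates of convergence, which we do not address. Corollary 4 shows that $\nu=2$ suffices for consistency.

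## References

1. S. Bai and M. S. Taqqu, On the validity of resampling methods under long memory. *Ann. Statist.* 45 (2017). arXiv:1512.00819.
2. S. Bai, M. S. Taqqu and T. Zhang, A unified approach to self-normalized block sampling. *Stochastic Process. Appl.* 126 (2016). arXiv:1512.00820.
3. A. Betken and M. Wendler, Subsampling for general statistics under long range dependence with application to change point analysis. *Statist. Sinica* 28 (2018). arXiv:1509.05720.
4. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*. Cambridge University Press, 1987.
5. P. Hall, B.-Y. Jing and S. N. Lahiri, On the sampling window method for long-range dependent data. *Statist. Sinica* 8 (1998), 1189–1204.
6. H.-C. Ho and T. Hsing, Limit theorems for functionals of moving averages. *Ann. Probab.* 25 (1997), 1636–1669.
7. W. Hoeffding, Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
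8. D. J. Nordman and S. N. Lahiri, Validity of the sampling window method for long-range dependent linear processes. *Econometric Theory* 21 (2005), 1087–1111.
9. V. Pipiras and M. S. Taqqu, *Long-Range Dependence and Self-Similarity*. Cambridge University Press, 2017.
10. D. N. Politis and J. P. Romano, Large sample confidence regions based on subsamples under minimal assumptions. *Ann. Statist.* 22 (1994), 2031–2050.
11. I. Shigekawa, Derivatives of Wiener functionals and absolute continuity of induced measures. *J. Math. Kyoto Univ.* 20 (1980), 263–289.
12. W. B. Wu, Unit root testing for functionals of linear processes. *Econometric Theory* 22 (2006), 1–14.
13. T. Zhang, H.-C. Ho, M. Wendler and W. B. Wu, Block sampling under strong dependence. *Stochastic Process. Appl.* 123 (2013), 2323–2339. arXiv:1312.5807.
14. P. S. Zhai, M. Cheng and W. B. Wu, Conformal coverage of time series: validity and inference. arXiv:2609.33868 (2026).
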